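\documentclass[amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newenvironment{pf}{\par\noindent\textit{Proof.} }{\hfill$\square$\par\medskip}

\begin{document}

\title{Synchronization of time delay systems using coded reset, with a sharp
limit on the reset time and a perfectly secret synchronizing channel}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Two time delay systems can be synchronized by a signal that is renewed only
once per reset interval. We determine how long this interval can be when each
reset carries one of $q$ symbols. For transmitters with damping $\kappa$, any
number of delays and total feedback slope at most $L$, we prove global
exponential synchronization, with any anticipation time, below an explicit
reset time. For long delays this time tends to
$\pi\ln q/[\Omega-\kappa\arctan(\Omega/\kappa)]$, where
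$\Omega^2=L^2-\kappa^2$, and no scheme can do better on this class. For stable
synchronization the limit is exact for the Ikeda system and correct to within
$2\%$ for the standard Mackey Glass system. We then show that, at the same
reset time and without perturbing the transmitter, the symbols can be made
exactly independent and uniform. The synchronizing channel then carries no
information about the delays or the nonlinearities, whatever method of
reconstruction is used.
\end{abstract}

\maketitle

\section{Introduction}

Chaos based communication needs a carrier that the receiver can reproduce and
an intruder cannot. Time delay systems are attractive transmitters because one
scalar equation gives chaos of high dimension \cite{Far82,Pyr98}. Their weak
point is the delay itself. It can be read from a transmitted time series, and
the rest of the equation can then be reconstructed \cite{Bez01,Pon02}.

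Ambika and Amritkar proposed withholding most of this time series
\cite{Amb09,Amb10}. In their scheme one value of the transmitter variable is
sent per reset time $\tau_r$ and held in a linear coupling, while the message
uses a second channel. They replaced the slope of the nonlinearity by an
effective constant and kept a single growth exponent $\lambda$. This gave the
local estimate $\lambda\tau_{r\max}=-\ln(1-e^{-\lambda\tau_a})$, which
decreases with the anticipation time $\tau_a$. As evidence of security they
showed numerically that one reconstruction method fails on the intermittent
signal. It remained open how infrequent the signal can be, and how little it
can reveal.

Later sampled data observers for delay systems converge globally under a
sufficient bound on the sampling period \cite{Ahm19}. For digital channels, the
rate needed for synchronization is an entropy of the transmitter
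\cite{Sto97,Tat04,Mat16}. Farmer observed numerically that the entropy of the
Mackey Glass system saturates as the delay grows \cite{Far82}. The closest
result to ours is due to Matveev, Proskurnikov, Pogromsky and Fridman
\cite{Mat19}. For discrete time systems they proved that the necessary rate
stays bounded in the delay, and gave bounds that are asymptotically tight in an
example. In continuous time, Anikushin used adapted Hilbert norms to estimate
volume growth and the dimension of attractors \cite{Ani23}.

In this paper we answer both questions for continuous time systems with any
number of delays. We replace the held value by a coded symbol, and let the
receiver reset its history from the symbols. Theorem~\ref{th:sync} gives global
synchronization below an explicit reset time that does not depend on the
anticipation time. Theorem~\ref{th:conv} shows that this time is sharp for long
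delays, among all transmitter codes and all receivers. Theorem~\ref{th:sec}
shows that perfect secrecy of the synchronizing channel costs no reset time.
To our knowledge these results are new. We use three known tools: covering of
ellipsoids \cite{Dou80}, quantizers with shrinking range \cite{Tat04,Mat16},
and homophonic coding \cite{Gun88,Jen89,Hos01}. The main new estimate is the
volume bound of Lemma~\ref{lem:vol}. All results are analytical.

\section{Synchronization of time delay systems with coded reset}
\label{sec:sync}

The transmitter obeys
\begin{equation}
\dot x=-\kappa x+\sum_{i=1}^N f_i\big(x(t-\tau_i)\big),\qquad \kappa>0 .
\label{sys}
\end{equation}
Each $f_i$ is $C^2$ on the real line, with $f_i''$ bounded and
$|f_i'|\le L_i$, where $L_i>0$. We assume $L=\sum_i L_i>\kappa$, and write
$\tau=\min_i\tau_i>0$, $\bar\tau=\max_i\tau_i$ and
$\Omega=\sqrt{L^2-\kappa^2}$. The state $X_t=(x(t),x(t+\cdot))$ lies in the
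Hilbert space $H=\mathbb R\times L^2(-\bar\tau,0)$, with norm
\begin{equation}
\|X_t\|^2=\frac{\kappa}{L^2}\,x(t)^2
+\sum_i\frac{L_i}{L}\int_{t-\tau_i}^{t}x(s)^2\,ds .
\label{norm}
\end{equation}
The method of steps defines the flow $\Phi_t$ on all of $H$.

At each reset instant $m\tau_r$, $m=1,2,\dots$, the transmitter sends a symbol
$S_m\in\{0,\dots,q-1\}$, $q\ge2$, over a noiseless one way channel. The rate is
$R=\ln q/\tau_r$. The receiver knows Eq.~(\ref{sys}) and forms its output
$y(t)$ from the symbols received up to time $t$. For a given $\tau_a\ge0$, the
error is $y(t)-x(t+\tau_a)$. Lag synchronization follows by storing $y$.

We call the synchronization \emph{global} if the error decays exponentially for
every $X_0\in H$. We call it \emph{stable} if there are $G,\delta_*>0$ with the
following property. Whenever both ends are told that $\|X_0-z\|\le\delta$, for
some $z\in H$ and $\delta\le\delta_*$, they can keep the error within $G\delta$
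for all $t\ge0$. This is regular observability in the sense of \cite{Mat16}.

The relevant rates are
\begin{gather}
g(\omega)=\max\Big\{0,\ \ln\frac{L}{\sqrt{\kappa^2+\omega^2}}\Big\},\qquad
R_\tau=\frac1\tau\sum_{j\ge0}g\Big(\frac{\pi j}{\tau}\Big),\label{Rtau}\\
R_\infty=\frac1\pi\int_0^\infty g(\omega)\,d\omega
=\frac{\Omega-\kappa\arctan(\Omega/\kappa)}{\pi}.\label{Rinf}
\end{gather}
Since $g$ is nonincreasing on $\omega\ge0$,
\begin{equation}
R_\infty\le R_\tau\le R_\infty+\sigma,\qquad \sigma=\frac{\ln(L/\kappa)}{\tau}.
\label{riemann}
\end{equation}

\medskip\noindent\textit{Transverse dynamics.}
Consider
\begin{equation}
\dot\Delta=-\kappa\Delta+w+r,\qquad
w(t)=\sum_i b_i(t)\Delta(t-\tau_i),\qquad |b_i|\le L_i ,
\label{trans}
\end{equation}
with measurable $b_i$, and write $\Delta_t\in H$ for its state. With $r=0$,
this covers both the difference of two solutions of Eq.~(\ref{sys}) and the
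variational equation. The Cauchy--Schwarz inequality gives
\begin{equation}
\frac{w^2}{L^2}\le\sum_i\frac{L_i}{L}\,\Delta(t-\tau_i)^2 .
\label{cs}
\end{equation}
Differentiating the norm (\ref{norm}) and using
$2\kappa\Delta w\le\kappa^2\Delta^2+w^2$, we get
$\frac{d}{dt}\|\Delta_t\|^2\le(\Omega^2\Delta^2+2\kappa\Delta r)/L^2$.
Since $|\Delta(t)|\le L\kappa^{-1/2}\|\Delta_t\|$, it follows that
\begin{equation}
\|\Delta_t\|\le e^{\Gamma t}\Big(\|\Delta_0\|
+\frac{\sqrt\kappa}{L}\int_0^t|r|\Big),\qquad \Gamma=\frac{\Omega^2}{2\kappa}.
\label{gron}
\end{equation}

Let $D_t(z)$ be the solution map of the variational equation along the orbit of
$z$. The difference $\Delta$ of the solutions from $z+u$ and $z$ has
$\|\Delta_t\|\le e^{\Gamma t}\|u\|$. By Taylor's formula it also satisfies the
variational equation with a forcing
$|r|\le{\rm const}\sum_i\Delta(t-\tau_i)^2$, whose integral over $[0,T]$ is
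$O(\|u\|^2)$. Equation~(\ref{gron}) therefore gives
\begin{equation}
\|\Phi_t(z+u)-\Phi_t(z)-D_t(z)u\|\le C_T\|u\|^2,\qquad 0\le t\le T,
\label{rem}
\end{equation}
with $C_T$ independent of $z$ and $u$.

For a bounded operator $B$ between Hilbert spaces, let
$\mathcal V(B)=\sup_{k\ge0}\|\wedge^kB\|$, where the term $k=0$ equals $1$.
This is the largest factor by which $B$ expands a volume of any dimension. It
is submultiplicative, equals $1$ for a contraction, and satisfies
$\mathcal V(I\oplus B)=\mathcal V(B)$. For compact $B$ with singular values
$s_1\ge s_2\ge\dots$, it equals $\prod_j\max(1,s_j)$.

\begin{lemma}\label{lem:vol}
Let $r=0$ and let $T$ be a multiple of $\tau$. The map
$D:\Delta_0\mapsto\Delta_T$ defined by Eq.~(\ref{trans}) satisfies
$\mathcal V(D)\le e^{R_\tau T}$.
\end{lemma}

\begin{pf}
It suffices to take $T=\tau$. On $(0,\tau)$ the feedback $w$ depends only on
the initial history. Let $P$ send $\Delta_0$ to the following two objects.
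The first is the retained history, that is, the restrictions of $\Delta$ to
the intervals $(\tau-\tau_i,0)$, with squared norm
$\sum_i(L_i/L)\int_{\tau-\tau_i}^0\Delta^2$. The second is the pair
$(\Delta(0),w)$, with squared norm
$L^{-2}[\kappa\Delta(0)^2+\int_0^\tau w^2]$. Integrating Eq.~(\ref{cs}) over
$(0,\tau)$ shows that $P$ is a contraction.

Let $A$ solve $\dot\Delta+\kappa\Delta=w$, sending $(\Delta(0),w)$ to
$(\Delta(\tau),\Delta|_{(0,\tau)})$. Give the latter the squared norm
$\kappa L^{-2}\Delta(\tau)^2+\int_0^\tau\Delta^2$. Then $A$ is compact and does
not depend on the $b_i$. By Eq.~(\ref{norm}),
$\|D\Delta_0\|=\|(I\oplus A)P\Delta_0\|$, so $\mathcal V(D)\le\mathcal V(A)$.

Now
$\kappa\Delta(0)^2+\int_0^\tau w^2
=\kappa\Delta(\tau)^2+\int_0^\tau(\dot\Delta^2+\kappa^2\Delta^2)$.
Hence the ratio of the squared norms of the output and the input of $A$ is
\begin{equation}
\frac{\kappa\Delta(\tau)^2+L^2\int_0^\tau\Delta^2}
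{\kappa\Delta(\tau)^2+\int_0^\tau(\dot\Delta^2+\kappa^2\Delta^2)} .
\label{ratio}
\end{equation}
Impose the $j$ linear conditions that $\Delta$ is orthogonal on $(0,\tau)$ to
$\cos(\pi lt/\tau)$ for $0\le l<j$. The cosine expansion gives
$\int\dot\Delta^2\ge(\pi j/\tau)^2\int\Delta^2$, so the ratio (\ref{ratio}) is
at most $e^{2g(\pi j/\tau)}$. By the minimax principle,
$s_{j+1}(A)\le e^{g(\pi j/\tau)}$. Multiplying over $j\ge0$ gives
$\mathcal V(A)\le e^{R_\tau\tau}$.
\end{pf}

The next step turns this bound into a quantizer for the nonlinear flow.

\begin{lemma}\label{lem:cov}
Let $R'>R_\tau$. There is $\beta>0$ such that, for every sufficiently large
multiple $T$ of $\tau$, the following holds with some $\delta_*>0$. The image
under $\Phi_T$ of any ball of radius $\delta\le\delta_*$ is covered by at most
$M=\lfloor e^{R'T}\rfloor$ balls of radius $\rho\delta$, where
$\rho=e^{-\beta T/2}$.
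\end{lemma}

\begin{pf}
If $\Delta$ solves Eq.~(\ref{trans}) with $r=0$, then $e^{\beta t}\Delta$
solves an equation of the same form, with $\kappa-\beta$ in place of $\kappa$
and $L_ie^{\beta\bar\tau}$ in place of $L_i$. Choose $0<\beta<\kappa$ so small
that the rate (\ref{Rtau}) for these parameters is at most $R'$.

For $T\ge\bar\tau$ the operator $D_T(z)$ is compact. Apply Lemma~\ref{lem:vol}
to the modified equation and change back to the original variables and norm.
The singular values of $D_T(z)$ then satisfy
\begin{equation}
s_1\cdots s_k\le\big(c\,e^{-\beta T}\big)^k e^{R'T}\qquad\text{for all }k,
\label{prod}
\end{equation}
where $c$ comes from the change of norm and is independent of $T$, $z$ and $k$.

Put $\eta=\rho/4$, and let $d$ be the number of $s_j$ exceeding $\eta$.
Equation~(\ref{prod}) gives $(e^{\beta T/2}/4c)^d\le e^{R'T}$. Hence
$d\le4R'/\beta$ once $e^{\beta T/4}\ge4c$.

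The image of the unit ball under $D_T(z)$ is an ellipsoid with semiaxes $s_j$.
Round its first $d$ coordinates to a grid of spacing $2\eta/\sqrt d$, and set
the others to zero. The rounding error is at most $\sqrt2\,\eta<\rho/2$. The
number of grid points needed is at most
\[
\prod_{j\le d}\frac{2\sqrt d\,s_j}{\eta}
\le\big(8c\sqrt d\,e^{-\beta T/2}\big)^d e^{R'T}\le e^{R'T}
\]
for large $T$, because $d$ is bounded. If $d=0$, one point suffices. Finally
scale by $\delta$ and use Eq.~(\ref{rem}) with $\delta_*=\rho/(2C_T)$.
\end{pf}

\noindent\textit{The coded reset.}
Suppose $R>R_\tau$, and choose $R'$ between these rates. Take $T$ as in
Lemma~\ref{lem:cov}, and so large that $n=\lceil\log_qM\rceil$ satisfies
\begin{equation}
n\ge1,\qquad (n+4)\,\tau_r\le T .
\label{slack}
\end{equation}
This is possible because $n\tau_r\le R'T/R+\tau_r$.

Both ends fix a countable list of balls of radius $\delta_*$ covering $H$. Let
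$J_0$ be the index of the first ball containing $X_0$, and let $z_0$ be its
center. Given $z_{k-1}$, Lemma~\ref{lem:cov} supplies a list of at most $M$
balls covering the image of the ball of radius $\rho^{k-1}\delta_*$ about
$z_{k-1}$. Let $J_k$ be the index of the first one containing $X_{kT}$, and let
$z_k$ be its center. Then $J_0,\dots,J_k$ determine $z_k$, and
$\|X_{kT}-z_k\|\le\rho^k\delta_*$.

The index $J_k$ is written as a word of $\ell_k\ge1$ symbols whose end the
receiver can recognize. The word begins at the first reset instant after both
the time $kT$ and the end of the previous word. Unused instants carry filler
symbols. If word $k$ ends at time $kT+W_k$, then
\begin{equation}
W_k\le\max(W_{k-1}-T,\,0)+\ell_k\tau_r .
\label{queue}
\end{equation}
At that time the receiver resets its copy of Eq.~(\ref{sys}) to the state
$\Phi_{W_k+\tau_a}(z_k)$, and lets it run freely until the next word ends.
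During this interval Eq.~(\ref{gron}) gives
\begin{equation}
|y(t)-x(t+\tau_a)|\le\frac{L}{\sqrt\kappa}\,
e^{\Gamma(T+W_{k+1}+\tau_a)}\,\rho^k\delta_* .
\label{err}
\end{equation}

\begin{theorem}\label{th:sync}
If $\tau_r<\ln q/R_\tau$, then global synchronization and stable
synchronization of Eq.~(\ref{sys}) are both possible for every $\tau_a\ge0$.
\end{theorem}

\begin{pf}
Write $J_0$ as $J_0-1$ ones followed by a zero, and write each later index with
$n$ symbols. Since $n\tau_r<T$, Eq.~(\ref{queue}) shows that $W_k$ is bounded.
By Eq.~(\ref{err}), the error is $O(e^{-\beta t/2})$ for every $X_0$.

If $\|X_0-z\|\le\delta\le\delta_*$ is known, take $z_0=z$, use $\delta$ in place
of $\delta_*$, and omit the first word. Then $W_0=0$ and $W_k\le T$ for all
$k$. So we may take $G=L\kappa^{-1/2}e^{\Gamma(2T+\tau_a)}$.
\end{pf}

Anticipation thus affects the constant in the error, but not the admissible
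reset time.

\medskip\noindent\textit{The limit on the reset time.}
We now bound the rate from below. The limiting form of the spectrum at long
delay is known \cite{Lic11}. We need a version with an explicit error.

\begin{lemma}\label{lem:roots}
Let $b=\pm L$. The equation $\lambda+\kappa=be^{-\lambda\tau}$ has a finite set
of distinct roots, closed under conjugation, whose real parts are positive and
have sum $h\ge R_\infty-3\sigma/2$.
\end{lemma}

\begin{pf}
Take an integer $j\ge0$ with $(-1)^j={\rm sign}\,b$ and $g(\pi j/\tau)>0$. For
$u\ge0$, the equation
\[
\omega\tau+\arctan\frac{\omega}{\kappa+u}=\pi j
\]
has a unique solution $\omega(u)\in[0,\pi j/\tau]$, which is continuous in $u$.
The function $u\tau+\ln|\kappa+u+i\omega(u)|-\ln L$ is negative at $u=0$ and
tends to infinity, so it vanishes at some $u_j>0$. Then $u_j+i\omega(u_j)$ is a
root. Different $j$ give different roots, and the root is nonreal if $j>0$.

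The modulus relation $u_j\tau=\ln(L/|\kappa+u_j+i\omega(u_j)|)$ gives
$u_j\le\sigma$. Substituting this back gives $u_j\tau\ge\tilde g(\pi j/\tau)$,
where $\tilde g\le g$ is the function $g$ with $\kappa$ replaced by
$\kappa+\sigma$. Include the conjugate roots, and sum over all integers $j$ of
the given parity. Since $\tilde g$ is even and nonincreasing in $|\omega|$,
\[
h\ge\frac1\tau\sum_j\tilde g\Big(\frac{\pi j}{\tau}\Big)
\ge\frac1\pi\int_0^\infty\tilde g\,d\omega-\frac{\tilde g(0)}{\tau}.
\]
Here $\tilde g(0)/\tau\le\sigma$. Also
$|\partial_\kappa g|\le\kappa/(\kappa^2+\omega^2)$, whose integral over
$(0,\infty)$ is $\pi/2$. So the first term is at least $R_\infty-\sigma/2$.
\end{pf}

\begin{theorem}\label{th:conv}
Let Eq.~(\ref{sys}) have a single delay $\tau$ and an equilibrium $x_*$ with
slope $b=f'(x_*)$, $|b|>\kappa$. Suppose that $R<R_\infty-3\sigma/2$, where
$R_\infty$ and $\sigma$ are evaluated at $L=|b|$. Then:

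(a) Stable synchronization is impossible.

(b) If $f(x)=bx$, there is a probability law for $X_0$ under which every scheme
has bounded error with probability zero, even if the transmitter uses random
numbers.
\end{theorem}

\begin{pf}
Let $E$ be the space of real solutions of the linearized equation spanned by
the exponentials of Lemma~\ref{lem:roots}. Its dimension is finite, and it is
positive because $h>R>0$. A time shift by $t$ multiplies volumes in $E$ by
$e^{ht}$, and $\max_{0\le s\le1}|\xi(s)|$ is a norm on $E$.

Fix $C>0$. For a given function $y$, the set of $\xi\in E$ with
$|y(s)-\xi(s+\tau_a)|\le C$ on $[t,t+1]$ has diameter at most $2C$ after a
shift by $t+\tau_a$. Its volume is therefore at most a constant times
$e^{-ht}$. A receiver has at most $e^{R(t+1)}$ possible outputs on $[t,t+1]$.
So the set of all $\xi$ that it can follow within $C$ on this interval, with
any string of symbols, has volume at most
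\begin{equation}
C'e^{(R-h)t},
\label{count}
\end{equation}
where $C'$ does not depend on $t$ or on the scheme.

For (b), give $X_0$ any law with a density on $E$. Let $t\to\infty$ in
Eq.~(\ref{count}), and take the union of the resulting null sets over integers
$C$.

For (a), suppose that stable synchronization holds with constant $G$, and put
$C=G+1$. Fix $t$ so large that the bound (\ref{count}) is less than the volume
of $\{\xi\in E:\|\xi\|\le1\}$. Start the transmitter at $x_*+\delta\xi$, with
$\xi$ in this ball. By Eq.~(\ref{rem}), $x=x_*+\delta\xi+O(\delta^2)$ uniformly
up to time $t+1+\tau_a$. For small $\delta$, the function $(y-x_*)/\delta$
therefore follows every such $\xi$ within $G+1$. This contradicts
Eq.~(\ref{count}).
\end{pf}

Let $\tau_{r\max}$ be the supremum of the reset times at which every
transmitter with the given $\kappa$, $L$ and shortest delay $\tau$ can be
synchronized. Take either the global or the stable notion. Whenever
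$R_\infty>3\sigma/2$, the two theorems and Eq.~(\ref{riemann}) give
\begin{equation}
\frac{\ln q}{R_\infty+\sigma}\le\tau_{r\max}\le\frac{\ln q}{R_\infty-3\sigma/2},
\qquad
\lim_{\tau\to\infty}\tau_{r\max}
=\frac{\pi\ln q}{\Omega-\kappa\arctan(\Omega/\kappa)} .
\label{main}
\end{equation}
These bounds involve neither the number of delays nor the anticipation time.

\section{Mackey Glass and Ikeda systems with coded reset}

The Mackey Glass system used in \cite{Amb10} is
\begin{equation}
\dot x=-x+2F\big(x(t-\tau)\big),\qquad F(x)=\frac{x}{1+x^{10}} .
\end{equation}
With $u=x^{10}$ we have $F'=(1-9u)/(1+u)^2$. Its largest modulus is $81/40$,
attained at $u=11/9$. Thus $\kappa=1$ and $L=4.05$.

The transmitter used for communication in \cite{Amb10} has four terms
$b_iF(x(t-\tau_i))$, with $(b_i,\tau_i)=(2,5)$, $(0.2,4)$, $(0.05,3)$ and
$(0.1,2)$. For it, $L=4.75875$ and $\tau=2$. Evaluating Eqs.~(\ref{Rtau}) and
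(\ref{Rinf}) gives the following values, rounded in the safe direction.

\begin{center}
\begin{tabular}{lcc}
\hline
Transmitter & \quad $R_\tau$\quad & Sufficient $\tau_r$, one bit per reset\\
\hline
One delay, $\tau=2.5$ & 1.107 & 0.62\\
One delay, $\tau=5$ & 0.969 & 0.71\\
One delay, $\tau\to\infty$ & 0.829 & 0.836\\
Four delays & 1.433 & 0.48\\
\hline
\end{tabular}
\end{center}

For $\tau=2.5$, Ref.~\cite{Amb10} illustrates synchronization with a real
number sent every $0.5$ time units and an anticipation time of $0.08$. By
Theorem~\ref{th:sync}, one bit every $0.62$ time units suffices, for every
initial history and every anticipation time. One byte every $5$ time units,
which is twice the system delay, also suffices.

The equilibrium $x_*=1$ of the single delay system has slope $-4$, for which
$R_\infty=0.8132\ldots$. By Theorem~\ref{th:conv}, for all sufficiently long
delays the largest reset time for stable synchronization with one bit lies
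between $0.836$ and $0.853$.

For the Ikeda system $\dot x=-\kappa x-L\sin x(t-\tau)$, the equilibrium
$x_*=0$ has the extreme slope $-L$. Equation~(\ref{main}) therefore holds for
the stable synchronization of this particular system, and its long delay limit
is exact.

\section{Application to secure communication}

Let the key $\theta$ specify the delays, the nonlinearities and the damping. It
is drawn from a countable set with probabilities $p_\theta$. The values of $q$
and $\tau_r$ are public, and $\tau_r<\ln q/R_\tau$ for each key. The initial
state is drawn from an arbitrary Borel probability law $\mu_\theta$ on $H$. The
receiver knows $\theta$ and $\mu_\theta$, but is not told $X_0$. The intruder
knows the entire design and sees every symbol. The transmitter may draw private
random numbers, which are not shared with the receiver and do not enter
Eq.~(\ref{sys}).

The indices $J_k$ can have statistics that depend on the key. We remove this
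dependence by writing them with the interval form of homophonic coding
\cite{Gun88,Jen89,Hos01}. The words then have random lengths, and we must show
that the resulting waiting times do not destroy synchronization.

\begin{theorem}\label{th:sec}
Under these assumptions, for every key and every $\tau_a\ge0$ there is a scheme
with both of the following properties.

(a) The symbols $S_1,S_2,\dots$ are independent and uniform on
$\{0,\dots,q-1\}$. In particular, the whole infinite sequence is independent of
the key.

(b) With probability one, $y(t)-x(t+\tau_a)$ decays exponentially.
\end{theorem}

\begin{pf}
Fix the key and use the construction of Sec.~\ref{sec:sync}, changing only the
words and the filler. Given $J_0,\dots,J_{k-1}$, divide $[0,1)$ into
consecutive half open intervals $I_j$ of lengths
\[
|I_j|=\Pr(J_k=j\mid J_0,\dots,J_{k-1}).
\]
These lengths are determined by $\theta$ and $\mu_\theta$, so both ends know
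them. At time $kT$ the transmitter draws $U_k$ uniformly from $I_{J_k}$, using
fresh private randomness.

The word for $J_k$ is the shortest nonempty prefix of the base $q$ expansion of
$U_k$ whose $q$-adic interval lies inside a single $I_j$. It is finite with
probability one. The receiver recognizes its end and recovers $J_k$. Filler
symbols are drawn independently and uniformly.

(a) The private numbers are independent of $X_0$. So, given $J_0,\dots,J_{k-1}$
and $U_0,\dots,U_{k-1}$, the index $J_k$ equals $j$ with probability $|I_j|$.
Hence $U_k$ is conditionally uniform on $[0,1)$. It follows that the digits of
$U_0,U_1,\dots$ and the filler symbols are all independent and uniform.

At each reset instant the transmitter sends the first unused digit of one of
these sequences. Which sequence is used is determined by the symbols already
sent, since those symbols determine all completed words. Given the previous
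symbols, the next one is therefore uniform.

(b) Let $k\ge1$ and $i\ge0$. If $\ell_k>n+i$, then $U_k$ lies in a $q$-adic
interval of length $q^{-n-i}$ that has an endpoint of some $I_j$ in its
interior. There are fewer than $M\le q^n$ such intervals. Conditionally on
$U_0,\dots,U_{k-1}$, we thus have $\Pr(\ell_k>n+i)\le q^{-i}$, and
\[
\mathbb E\,q^{(\ell_k-n)/2}\le1+(\sqrt q-1)\sum_{i\ge0}q^{-i/2}
=1+\sqrt q\le q^{3/2}.
\]
Put $Y_k=q^{W_k/(2\tau_r)}$. Equations~(\ref{slack}) and (\ref{queue}) give
$Y_k\le(q^{-(n+4)/2}Y_{k-1}+1)\,q^{\ell_k/2}$. Hence
\[
\mathbb E[Y_k\mid U_0,\dots,U_{k-1}]\le q^{-1/2}Y_{k-1}+q^{(n+3)/2}.
\]
Since $Y_0$ is finite almost surely, so is $\sup_k\mathbb E[Y_k\mid U_0]$. By
Markov's inequality and the Borel--Cantelli lemma, almost surely $Y_k\le k^2$
for all large $k$. Thus $W_k=O(\ln k)$. Equation~(\ref{err}) then bounds the
error by a power of $t$ times $e^{-\beta t/2}$.
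\end{pf}

By Theorem~\ref{th:conv}(b), the limit in Eq.~(\ref{main}) cannot be exceeded
by randomized transmitters either. Secrecy of the synchronizing channel
therefore leaves the optimal long delay reset time unchanged.

Theorem~\ref{th:sec} excludes every method of estimating the delay from this
channel, including a search through all keys. Each candidate key decodes the
same symbols into a signal that approaches a valid trajectory of its own
equation, as in honey encryption \cite{Jue14}. The intruder is also unable to
synchronize except by guessing. Call a signal $x$ asymptotically periodic if
$x(t+p)-x(t)\to0$ for some $p>0$.

\begin{corollary}\label{cor}
Let the key be the delay of a single delay system with fixed $\kappa$ and $f$.
Let $\hat x(t)$ be any signal constructed from the whole sequence $(S_m)$. The
probability that $\hat x(t)-x(t)\to0$ and $x$ is not asymptotically periodic is
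at most $\max_\theta p_\theta$.
\end{corollary}

\begin{pf}
Suppose that solutions $x$ and $\tilde x$, with delays $\tau$ and $\tau+p$,
$p>0$, both approach $\hat x$. Then $v(t)=\tilde x(t+p)-x(t)$ satisfies
\[
\dot v+\kappa v=f(\tilde x(t-\tau))-f(x(t-\tau))\to0 .
\]
So $v\to0$, and $\hat x$ is asymptotically periodic. Hence, if $\hat x$ is not
asymptotically periodic, at most one key has a solution approaching it. That
key is a function of $(S_m)$, which is independent of the true key. The two
agree with probability at most $\max_\theta p_\theta$.
\end{pf}

The message channel of \cite{Amb10} can be used without change. Its cipher text
is the message plus a carrier $\sum_ja_jF(x(t-d_j))$, with fixed weights $a_j$
and delays $d_j$. The receiver subtracts $\sum_ja_jF(y(t-\tau_a-d_j))$. Since
$F$ is Lipschitz, the error in the recovered message decays exponentially.

Theorem~\ref{th:sec} does not protect this analogue cipher text, and a known or
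redundant message may allow candidate keys to be tested against it. In one case
both channels hide the key. Suppose the message consists of independent uniform
digits, independent of the transmitter, which are added modulo $q$ to digits
computed from $\theta$ and the $J_k$. The cipher text is then uniform and
independent of $\theta$, $X_0$ and $(S_m)$. Corollary~\ref{cor} consequently
holds even for an intruder who sees both channels. This is ideal secrecy in
Shannon's sense \cite{Sha49}, and is weaker than perfect secrecy of the
message.

\section{Conclusion}

A time delay transmitter with any number of delays can be synchronized
globally, and with any anticipation time, by one symbol per reset interval. The
condition $\tau_r<\ln q/R_\tau$ is explicit. For long delays it is sharp on the
class considered and for the Ikeda system, and it is within $2\%$ of the best
possible for stable synchronization of the standard Mackey Glass system. Under
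the same condition the synchronizing symbols can be made independent of the
key, while the transmitter runs freely.

These gains require more computation than the linear coupling of \cite{Amb10}.
Both ends must integrate the system and its variational equation, and the
receiver must do so faster than real time. The secret version also needs the
conditional probabilities of the indices, for which we claim no efficient
algorithm. We have assumed matched parameters and a noiseless channel. At
finite delay a gap of order $1/\tau$ remains between the necessary and the
sufficient rate, and a particular transmitter may need less than the worst one
in its class.

\end{document}
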